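# Half-quantized thermal and spin conductances of a dissipative superfluid junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local atom loss has been observed to raise the thermal and spin conductances of a fermionic superfluid junction to roughly their quantum values. We identify a microscopic mechanism and determine the limit exactly for a ballistic junction in which the loss acts between two paired contacts. Loss lowers the chemical potential of the pair condensates until the gap lies below the Fermi level. For BCS contacts we derive both conductances in closed form at every loss strength. They go from thermally activated values to one half of the quantum. We then prove, without a mean-field approximation, that this limit holds for arbitrarily strong interactions in contacts that do not reflect single atoms. For one-body loss the error is exponentially small in the loss rate. For pairwise loss the limit is reached in a wide beam, over a diverging number of transit times. The model is idealized and is not fitted to data.

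*Introduction—* Pairing suppresses spin transport and heat diffusion through atomic point contacts [1,2]. Scattering theory accounts for this through the gap of superfluid regions at the contacts [3,4]. Huang *et al.* [5] found that local particle loss lifts the suppression. For both spin-imbalanced and pairwise loss, the two conductances appeared to saturate near the values for an ideal one-dimensional (1D) gas. The mechanism, the existence of a true limit, and its value were left open.

Earlier theory covers parts of this problem. For free fermions, particle and energy currents follow a Landauer formula with $\mathcal T+\mathcal L/2$ in place of the transmission $\mathcal T$, where $\mathcal L$ is the loss probability [6,7]. A perfect absorber thus gives half a quantum in a gas without pairing. Kakimoto and Uchino extended this formula to weak two-body loss between normal reservoirs [8]. Other work treats interacting normal wires with loss [9], particle currents and supercurrents in lossy superconducting contacts [10,11], and entropy transport without loss [12]. To our knowledge, none explains how loss *between* two gapped regions lets spin and heat pass *through* them.

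Here we show that particle conservation in the paired regions is enough to produce this effect. We first solve the full crossover for BCS contacts. We then prove that its endpoint is independent of the interaction strength, for both loss mechanisms.

*Model and dissipation mechanisms—* The channel has $n$ modes of right-moving ($+$) and left-moving ($-$) fermions, with spin $\sigma=\pm1$ and linear dispersion of velocity $v$. We write $\bar\sigma=-\sigma$, set $k_B=1$, and measure energies from the mean Fermi level. Reservoir $i=L,R$ emits atoms in the band $|E|<W$ with occupation

$$f_{i\sigma}(E)=F\!\left(\frac{E-\mu_i-\sigma b_i}{T_i}\right),\qquad F(z)=\frac1{e^z+1}.$$

We drop corrections exponentially small in $W/T$, so the mean flux emitted per reservoir is $j=2nW/h$. Superfluid reservoirs are treated in Sec. S5.

The loss beam covers $|x|<\ell/2$. Between the beam and each reservoir lies a finite *contact*. Its interaction $V_i$ acts on the atoms in the contact and on a local store of pairs, with number operator $B_i\ge0$. We require

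$$[V_i,N_{i+}+B_i]=[V_i,N_{i-}+B_i]=[V_i,N_{i\uparrow}-N_{i\downarrow}]=0,\tag{1}$$

where the $N_i$ count fermions in contact $i$ by direction or spin. Equation (1) allows forward scattering, the exchange scattering that opens a spin gap in 1D, and Andreev reflection from a pair condensate, all of any strength. It excludes the reflection of single atoms.

Spin-imbalanced dissipation is one-body Lindblad loss at rates $\Gamma_\sigma(x)$. An atom survives the beam with probability $p_\sigma=\exp(-\int\Gamma_\sigma\,dx/v)$. In Ref. [5], $\Gamma_\uparrow\approx0.83\,\Gamma_\downarrow$. Pairwise dissipation removes two atoms of opposite spin at the same point.

As in Ref. [5], we use the apparent currents $I_X=(J^X_L-J^X_R)/2$. Here $J_i^X$ is the net flow of particles, spin, or energy ($X=N,M,E$) out of reservoir $i$. An atom carries the weight $\xi_X=1$, $\sigma$, or $E$. Because the linear dispersion represents a finite band, the energy weight is capped at $\pm W$. For a pure temperature bias $\Delta T$ or a pure spin bias $b_L=-b_R=\Delta b/2$, we define

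$$\widetilde G_T=\frac{I_E/\Delta T}{2n\pi^2T/3h},\qquad \widetilde G_\sigma=\frac{I_M/\Delta b}{2n/h}.$$

Both equal 1 for the ideal lossless channel.

*Thermal transport—* We first take each contact to be a rigid BCS condensate, with a uniform phase and a smooth gap of maximum $\Delta_0\ll W$. It Andreev-reflects atoms in the window $|E-\nu_i|<\Delta_0$ and transmits all others. We neglect Josephson coherence between the contacts, as in the standard kinetic theory of multiple Andreev reflection [13]. The condensate chemical potential $\nu_i$ is fixed by requiring that the contact neither gains nor loses atoms, as for any floating superconductor [14]. The resulting equations are solved in Secs. S1 and S2.

Define

$$d=\frac{\Delta_0}{T},\qquad\theta=\frac{(1-p_\uparrow)(1-p_\downarrow)}{1-p_\uparrow p_\downarrow}.$$

For $p_\uparrow=p_\downarrow=p$, this is $\theta=(1-p)/(1+p)$. Without bias, both condensates sit at

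$$z_0\equiv\frac{\nu}{T}=-\ln\frac{\sinh[d(1+\theta)/2]}{\sinh[d(1-\theta)/2]}.\tag{2}$$

At low temperature, $\nu\simeq-\theta\Delta_0$. The beam sends empty states toward each contact, and Andreev reflection returns them as filled states at the expense of the condensate. To replace these pairs from its reservoir, the condensate must lower its chemical potential. At strong loss the whole gap sinks below the Fermi level and no longer blocks thermal excitations.

For $p_\uparrow=p_\downarrow=p$, the linear thermal conductance at zero particle current is

$$\widetilde G_T=\frac{1+p}{2}\left\{1-\frac{3}{\pi^2}\left[m_2-\theta\,\frac{m_1^2}{m_0}-(1-\theta)z_0m_1\right]\right\},\tag{3}$$

where $m_k=\int_{z_0-d}^{z_0+d}z^k[-F'(z)]\,dz$. Without loss it is of order $d^2e^{-d}$ for $d\gg1$. At strong loss it is $1/2+O(p)$.

*Spin transport—* For arbitrary $p_\uparrow$ and $p_\downarrow$, the linear spin conductance is

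$$\widetilde G_\sigma=\frac{2+p_\uparrow+p_\downarrow}{4}\;\frac{\cosh(\theta d)-e^{-d}}{\sinh d}.\tag{4}$$

It equals $2/(e^d+1)$ without loss and tends to $1/2$ at strong loss. For $d=8$, Eqs. (3) and (4) give $(\widetilde G_T,\widetilde G_\sigma)\approx(0.017,\,0.0007)$ without loss and $(0.49,\,0.37)$ at $p=0.02$.

The shift of $\nu$ is essential. If it is pinned at zero, the second factor in Eq. (4) keeps its activated value, and loss only reduces the conductance.

At the mean-field level, pairwise loss acts as one-body loss with $\Gamma_\sigma=g(x)\rho_{\bar\sigma}(x)$, where $\rho_\sigma$ is the density [8]. Section S3 shows that Eqs. (3) and (4) then hold with $p_\uparrow=p_\downarrow=p$, where

$$\pi-4\arctan\sqrt p=\Lambda\sqrt p,\qquad\Lambda=\frac{j}{v^2}\int g\,dx.\tag{5}$$

The loss current per reservoir is $I_\Gamma=(1-p)j$. Pairwise loss and spin-symmetric one-body loss therefore give identical conductances at equal loss current. As a function of beam power, pairwise loss saturates more slowly, since $p\simeq(\pi/\Lambda)^2$ falls only algebraically. Both trends agree qualitatively with Fig. 4 of Ref. [5].

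*Proving the saturation of thermal and spin conductances—* We now drop the mean-field approximation and allow any contacts obeying Eq. (1). Currents are averaged over a time $t$, and the bias is fixed and nonzero.

Let $\varepsilon$ be the mean number of atoms that enter the two reservoirs during this time, divided by the number $2jt$ emitted. The emitted atoms alone contribute exactly half of the ideal Landauer current to $I_X$. The returning atoms have a positive one-body density matrix, so their contribution is at most $\varepsilon j\max|\xi_X|$ in magnitude. Hence

$$\left|\widetilde G_\sigma-\tfrac12\right|\le\frac{\varepsilon W}{|\Delta b|},\qquad\left|\widetilde G_T-\tfrac12\right|\le\frac{3\varepsilon W^2}{\pi^2T|\Delta T|}.\tag{6}$$

It remains to show that $\varepsilon\to0$ despite the interactions. The following two theorems are proved in Sec. S4.

**Theorem 1 (spin-imbalanced loss).** Let $p_*=\exp[-\int\min_\sigma\Gamma_\sigma(x)\,dx/v]$. Let the junction start in any state with finite mean atom number $Z_0$, counting each stored pair as two atoms. Then

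$$\varepsilon\le p_*+\frac{Z_0}{2jt}.\tag{7}$$

At long times, both conductances thus approach $1/2$ exponentially in the loss strength, with a bound that does not depend on the interactions.

For pairwise loss we take the Lindblad operators $\sqrt\gamma\,\psi_{+\sigma}(x)\psi_{-\bar\sigma}(x)$, one for each point of the beam, each $\sigma$, and each pair of modes. They remove counterpropagating atoms of opposite spin. Such a pair survives a crossing with probability $e^{-\kappa}$, where $\kappa=\gamma/2v$. Let $t_\ell=\ell/v$ be the transit time, $a_\sigma$ the flux of spin $\sigma$ emitted by the left reservoir, and $\mathcal N=t_\ell\min_\sigma a_\sigma$.

**Theorem 2 (pairwise loss).** Apply a pure spin or temperature bias, and assume the following.

1. The beam is initially empty.
2. The initial state commutes with $Q_L$ and $Q_R$. Here $Q_i$ is $B_i$ plus the number of atoms on side $i$ of the beam that are moving away from it.
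3. When a contact is fed only by its reservoir, its root-mean-square atom number never exceeds a constant $C$.

Then, at $t=\lambda t_\ell$ with integer $\lambda\ge1$,

$$\varepsilon\le\frac{C}{jt}+\sqrt{P_*}\left(1+\frac1{\sqrt{2jt}}+\frac C{jt}\right),\tag{8}$$

$$P_*=2^{10}\lambda\left(\frac\lambda{\mathcal N}+\frac{9C^2}{\mathcal N^2}\right)+2(jt+C)\,e^{-\kappa\mathcal N/4}.\tag{9}$$

For fixed contacts and any $\kappa>0$, this gives $\varepsilon=O(\lambda/\sqrt{\mathcal N})$ as the beam is widened. Both conductances then tend to $1/2$ throughout the range $1\ll\lambda\ll\sqrt{\mathcal N}$. We make no claim for general contacts at later times, when spin-polarized states that are dark to pair loss [15] may accumulate.

The two limits differ physically. With one-body loss, each reservoir gives up its excess spin to the environment. With pairwise loss, magnetization is conserved and moves from one reservoir to the other at the rate $n\Delta b/h$, although almost no atom crosses the beam.

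*Conclusions—* In a ballistic junction with paired contacts, strong local loss removes the effect of pairing on thermal and spin transport. Both conductances reach exactly half of their quantum values, so their ratio takes the Wiedemann–Franz value $\pi^2T/3$.

The model reproduces the large enhancement, the saturation, and the similarity of the two loss mechanisms reported in Ref. [5]. It is not a quantitative theory of that experiment, for the reasons given in Sec. S5. Two predictions would test the mechanism: a plateau at one half of the quantum, and the downward shift of the gap in Eq. (2), which local spectroscopy of the contacts could detect.

**References**

[1] S. Krinner *et al.*, Proc. Natl. Acad. Sci. USA **113**, 8144 (2016).

[2] D. Husmann *et al.*, Proc. Natl. Acad. Sci. USA **115**, 8563 (2018).

[3] M. Kanász-Nagy, L. Glazman, T. Esslinger, and E. A. Demler, Phys. Rev. Lett. **117**, 255302 (2016).

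[4] S. S. Pershoguba and L. I. Glazman, arXiv:1901.10065.

[5] M.-Z. Huang, P. Fabritius, J. Mohan, M. Talebi, S. Wili, and T. Esslinger, arXiv:2412.08525.

[6] L. Corman *et al.*, Phys. Rev. A **100**, 053605 (2019).

[7] S. Uchino, Phys. Rev. A **106**, 053320 (2022).

[8] K. Kakimoto and S. Uchino, arXiv:2505.24391.

[9] M. Gievers *et al.*, Phys. Rev. B **110**, 205419 (2024).

[10] A.-M. Visuri *et al.*, Phys. Rev. Research **5**, 033095 (2023).

[11] *Anomalous supercurrents in the presence of particle losses*, arXiv:2505.21085.

[12] D. Bertolusso, C. J. Bolech, and T. Giamarchi, arXiv:2605.00679.

[13] M. Octavio, M. Tinkham, G. E. Blonder, and T. M. Klapwijk, Phys. Rev. B **27**, 6739 (1983).

[14] C. J. Lambert, J. Phys.: Condens. Matter **3**, 6579 (1991); J. Sánchez-Cañizares and F. Sols, arXiv:cond-mat/9610170.

[15] M. Foss-Feig, A. J. Daley, J. K. Thompson, and A. M. Rey, Phys. Rev. Lett. **109**, 230501 (2012).

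[16] A. Yu. Alekseev, V. V. Cheianov, and J. Fröhlich, Phys. Rev. Lett. **81**, 3503 (1998).

[17] Y. Elskens and H. L. Frisch, Phys. Rev. A **31**, 3812 (1985).

# Supplemental Materials

## S1. Model details

### Kinetic equations

Let $A_i(E)=1$ for $|E-\nu_i|<\Delta_0$ and $A_i(E)=0$ otherwise. We take $W$ large enough that these windows lie inside the band. Let $u_{i\sigma}$ and $o_{i\sigma}$ be the occupations leaving contact $i$ toward the beam and toward its reservoir. The occupation arriving from the beam is $q_{i\sigma}=p_\sigma u_{\bar\imath\sigma}$, where $\bar\imath$ denotes the other contact.

Andreev reflection fills an outgoing state $(E,\sigma)$ exactly when the incoming state $(2\nu_i-E,\bar\sigma)$ on the same side is empty. Therefore

$$u_{i\sigma}(E)=(1-A_i)f_{i\sigma}(E)+A_i\,[1-q_{i\bar\sigma}(2\nu_i-E)],\tag{S1}$$

$$o_{i\sigma}(E)=(1-A_i)q_{i\sigma}(E)+A_i\,[1-f_{i\bar\sigma}(2\nu_i-E)].\tag{S2}$$

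Paths with different numbers of round trips carry different powers of the relative phase factor of the condensates. Averaging over that phase is what allows probabilities to be added in these equations.

### Conservation laws

The net uptake by contact $i$ is $f_{i\sigma}+q_{i\sigma}-u_{i\sigma}-o_{i\sigma}$. By Eqs. (S1) and (S2), it is invariant under $(E,\sigma)\to(2\nu_i-E,\bar\sigma)$. The contact therefore takes up no spin, and its energy uptake is $\nu_i$ times its particle uptake.

The particle uptake is $(2n/h)\sum_\sigma\int(f_{i\sigma}-u_{i\sigma})\,dE$. The floating condition is thus

$$\sum_\sigma\int(u_{i\sigma}-f_{i\sigma})\,dE=0.\tag{S3}$$

All three currents can then be evaluated on the beam side of the contacts:

$$I_X=\frac n{2h}\sum_\sigma(1+p_\sigma)\int\xi_X\,(u_{L\sigma}-u_{R\sigma})\,dE.\tag{S4}$$

## S2. Solution procedure

We assume $p_\uparrow p_\downarrow<1$. Lossless values are obtained as limits.

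### Unbiased state

In the mirror-symmetric state, $\nu_L=\nu_R=\nu$, and $u=f$ outside the window. Inside it, Eq. (S1) has the unique solution

$$u_{i\sigma}=c_\sigma=\frac{1-p_{\bar\sigma}}{1-p_\uparrow p_\downarrow},\qquad c_\uparrow+c_\downarrow=1+\theta.$$

Equation (S3) becomes

$$\int_{z_0-d}^{z_0+d}F\,dz=\ln\frac{1+e^{d-z_0}}{1+e^{-d-z_0}}=d(1+\theta).\tag{S5}$$

Solving for $z_0$ gives Eq. (2). The occupations $f_\pm=F(z_0\pm d)$ at the window edges $E_\pm=\nu\pm\Delta_0$ are

$$f_+=\frac{e^{\theta d}-e^{-d}}{2\sinh d},\qquad1-f_-=\frac{e^{-\theta d}-e^{-d}}{2\sinh d},\tag{S6}$$

and $m_0=f_--f_+$.

### Linear response

A bias produces a difference $U=\nu_L-\nu_R$. Take $U>0$; the other sign follows by mirror symmetry. Divide the energy axis into slabs of width $U$. For $u_L$, slab $k\ge0$ is centered at $E_-+kU$. For $u_R$, it is centered at $E_+-kU$.

Slab 0 lies just outside the window of its own contact. To leading order, its occupation is $f_-$ for $u_L$ and $f_+$ for $u_R$. For $k\ge1$, Andreev reflection maps slab $k$ of one contact onto slab $k-1$ of the other. By Eq. (S1), the deviation $u_\sigma-c_\sigma$ in slab $k$ is $-p_{\bar\sigma}$ times the deviation of the opposite spin in that preceding slab.

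The deviations therefore decay geometrically. Their sums over $k\ge0$, denoted $S^-_\sigma$ for $u_L$ and $S^+_\sigma$ for $u_R$, obey

$$S^\mp_\sigma=f_\mp-c_\sigma-p_{\bar\sigma}S^\pm_{\bar\sigma}.\tag{S7}$$

As $U\to0$, the deviations concentrate at the window edges. To first order in the bias,

$$u_{L\sigma}-u_{R\sigma}=(1-A)(f_{L\sigma}-f_{R\sigma})+U\left[S^-_\sigma\delta(E-E_-)-S^+_\sigma\delta(E-E_+)\right],\tag{S8}$$

where $A$ is the unbiased window. A common shift of $\nu_L$ and $\nu_R$ affects this difference only at second order.

Subtracting the two conditions (S3) fixes $U$:

$$U\sum_\sigma(S^-_\sigma-S^+_\sigma)=\sum_\sigma\int A\,(f_{L\sigma}-f_{R\sigma})\,dE.\tag{S9}$$

The coefficient of $U$ is positive, because Eq. (S7) gives $S^-_\sigma-S^+_\sigma=m_0(1+p_{\bar\sigma})/(1-p_\uparrow p_\downarrow)$.

### Thermal conductance

Set $p_\sigma=p$. Equations (S3) and (S4) give $I_N=(1+p)n\Delta\mu/h$, so zero particle current means $\Delta\mu=0$. With $z=E/T$, we then have $f_L-f_R=-zF'(z)\,\Delta T/T$. Equation (S9) gives

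$$U=(1-p)\frac{m_1}{m_0}\Delta T.$$

By Eq. (S7), $S^-+S^+=(f_-+f_+-1-\theta)/(1+p)$. Integrating Eq. (S5) by parts gives

$$d\,(f_-+f_+-1-\theta)=z_0m_0-m_1.$$

Since $\int(u_L-u_R)\,dE=0$, we may replace the weight $E$ by $E-\nu$ in Eq. (S4). Equation (S8) then yields

$$\frac{\int(E-\nu)(u_L-u_R)\,dE}{T\,\Delta T}=\frac{\pi^2}3-m_2+z_0m_1-\theta\,\frac{m_1}{m_0}(z_0m_0-m_1),$$

which gives Eq. (3).

For the strong-loss limit, write the square bracket in Eq. (3) as

$$\left(m_2-\frac{m_1^2}{m_0}\right)+(1-\theta)\,m_1\left(\frac{m_1}{m_0}-z_0\right).$$

The first term is $m_0$ times a variance on an interval of length $2d$, so it is at most $d^2m_0$. Equation (S6) gives $m_0\le d(1-\theta)\le2dp$. In the second term, $|m_1|\le\ln2$ and $|m_1/m_0-z_0|\le d$. Both terms are therefore $O(p)$.

### Spin conductance

For a spin bias, $f_{L\sigma}-f_{R\sigma}=-\sigma F'(z)\,\Delta b/T$. The right side of Eq. (S9) vanishes, so $U=0$ to first order. Equations (S4) and (S8) give

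$$\widetilde G_\sigma=\tfrac14(2+p_\uparrow+p_\downarrow)(1-m_0).$$

Inserting Eq. (S6) gives Eq. (4).

## S3. Comparing the two loss mechanisms

For mean-field pairwise loss, $p_\sigma=\exp(-\int g\rho_{\bar\sigma}\,dx/v)$. The density includes both directions of motion, and anomalous averages inside the beam are neglected. The survival probability is the same for both directions and all energies, so Sec. S2 applies once $p_\sigma$ is known.

In the unbiased symmetric state, spin $\sigma$ is lost at the rate

$$\frac{2n}h\left[(1-p_\sigma)\int(1-A)f\,dE+2\Delta_0\theta\right],$$

where we used $(1-p_\sigma)c_\sigma=\theta$. Pairwise loss removes both spins at the same rate, which forces $p_\uparrow=p_\downarrow=p$.

Let $\phi_\pm(x)$ be the fluxes per spin inside the beam. They obey

$$\partial_x\phi_\pm=\mp\frac{g}{v^2}(\phi_++\phi_-)\,\phi_\pm.$$

Their product is constant. By Eq. (S3), each enters the beam with the value $j/2$, so we can write $\phi_\pm=(j/2)\sqrt p\,e^{\pm y}$. Then

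$$\partial_xy=-\frac{gj}{v^2}\sqrt p\,\cosh y,$$

with $y$ running from $-\frac12\ln p$ to $\frac12\ln p$. Integration gives Eq. (5). Its left side decreases with $p$ and its right side increases, so the solution is unique.

On the stationary branch continuous with this state, a bias changes $p_\uparrow$ and $p_\downarrow$ by amounts that vanish with the bias. The currents (S4) vanish at zero bias for all values of $p_\sigma$. These changes therefore do not enter the linear response, and Eqs. (3) and (4) hold unchanged.

## S4. Proofs of the saturation theorems

All atoms outside the junction move at speed $v$. We may therefore trace out those that cannot reach it by time $t$, including those already moving away. The remaining mean atom number is finite. Point interactions and losses are understood as limits of short-range ones.

### Proof of Theorem 1

Separate conservation of right and left movers is known to fix the conductance of closed wires [16]. We use a weighted version of these conserved numbers. Let

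$$w(x)=\exp\left[-\int_x^\infty\min_\sigma\Gamma_\sigma(x')\,\frac{dx'}v\right].$$

This function equals $p_*$ to the left of the beam and 1 to its right. With $\rho_{+\sigma}$ the density of right movers, define

$$K=\sum_\sigma\int w\,\rho_{+\sigma}\,dx+p_*B_L+B_R.$$

Since $w$ is constant on each contact, Eq. (1) implies that $K$ commutes with $V_L$ and $V_R$. The Lindblad equation gives

$$\frac{d\langle K\rangle}{dt}=\sum_\sigma\int(v\,\partial_xw-\Gamma_\sigma w)\langle\rho_{+\sigma}\rangle\,dx\le0.$$

At time $t$, $\langle K\rangle$ is at least the mean number of atoms that have entered the right reservoir. Initially, it is at most $p_*$ times the number that the left reservoir will emit, plus the number of right movers and stored pairs in the junction.

Adding the mirror inequality for left movers gives $2jt\,\varepsilon\le2jt\,p_*+Z_0$, which is Eq. (7). ∎

### Proof of Theorem 2

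Call it an *escape* when an atom leaves the beam. We first bound the probability $P$ of at least one escape by time $t$.

*Step 1: removing feedback.* The operators $Q_i$ commute with the contact interactions and with the loss operators. Free motion can only increase them, and does so precisely when an atom escapes. By assumption 2, the initial state is a mixture of states with definite $Q_L$ and $Q_R$. For each of these, no escape means that both values are unchanged.

This part of the density matrix obeys a closed equation in which the contacts receive nothing from the beam. Hence $P$ is unchanged if escaping atoms are diverted around the contacts. We use this diverted model in Steps 2–4.

The contacts are now sources that the beam cannot influence. Their output can be stored in free delay lines before entering the beam. All entry counts are then functions of positions at one instant, so they have a joint probability distribution.

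*Step 2: injected streams.* Let $\mathcal A_\sigma(s)$ count the atoms of spin $\sigma$ injected by the left contact up to time $s$. By Eq. (1), $V_L$ conserves $Z_\sigma=N_{L\sigma}+B_L$. In the Heisenberg picture,

$$\mathcal A_\sigma(s)=N^{\rm in}_\sigma(s)+Z_\sigma(0)-Z_\sigma(s)-N^{\rm out}_\sigma(s),$$

where $N^{\rm in}$ and $N^{\rm out}$ count atoms received from and sent to the reservoir.

Write $\|O\|=\langle O^2\rangle^{1/2}$. The free-fermion count $N^{\rm in}_\sigma(s)$ has mean $a_\sigma s$, and its variance is at most its mean. Assumption 3 gives $\|Z_\sigma\|\le C$. It also gives $\|N_\sigma^{\rm out}\|\le C$, because $N^{\rm out}_\sigma\le Q_L$ and $Q_L$ keeps its initial value. The triangle inequality gives

$$\|\mathcal A_\sigma(s)-a_\sigma s\|\le\sqrt{a_\sigma s}+3C.\tag{S10}$$

Let $\mathcal A'_\sigma(s)$ count the atoms of spin $\bar\sigma$ injected by the right contact. For a pure spin or temperature bias, the right reservoir emits this spin at exactly the rate $a_\sigma$. Thus Eq. (S10) also holds for $\mathcal A'_\sigma$.

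*Step 3: motion in the beam.* The adjoint Lindblad generator in the beam maps functions of the atomic positions, directions, and spins to functions of the same kind. The kinetic term translates each atom at velocity $\pm v$. The dissipator deletes a counterpropagating pair of opposite spins at the rate $\gamma\delta(x-x')$.

The counts therefore follow classical ballistic annihilation [17] exactly. Each crossing destroys the pair independently with probability $1-e^{-\kappa}$.

*Step 4: probability of an escape.* Put $\mathcal N_\sigma=a_\sigma t_\ell\ge\mathcal N$. Call the streams *regular* if, for both $\sigma$ and for $k=1,\dots,2\lambda-1$,

$$\mathcal A'_\sigma\!\left(\tfrac{k+1}2t_\ell\right)-\mathcal A_\sigma\!\left(\tfrac k2t_\ell\right)\ge\frac{\mathcal N_\sigma}4,\tag{S11}$$

and the same holds with $\mathcal A$ and $\mathcal A'$ interchanged.

By Eq. (S10), the left side differs from $\mathcal N_\sigma/2$ by at most $2(\sqrt{\lambda\mathcal N_\sigma}+3C)$ in root mean square. By Chebyshev's inequality, each condition fails with probability at most

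$$\frac{64\,(\sqrt{\lambda\mathcal N_\sigma}+3C)^2}{\mathcal N_\sigma^2}\le128\left(\frac\lambda{\mathcal N}+\frac{9C^2}{\mathcal N^2}\right).$$

There are fewer than $8\lambda$ conditions. The first term of Eq. (9) therefore bounds the probability that the streams are not regular.

Now suppose that they are regular and an escape occurs. By symmetry, let the first escaping atom be a right mover of spin $\sigma$ that entered at time $s\le t-t_\ell$. Consider the left movers of spin $\bar\sigma$ that entered before $s+t_\ell$. None escaped earlier. Each was therefore either destroyed together with a right mover that entered before $s$, or crossed our atom without being destroyed.

Our atom thus survived at least $\mathcal A'_\sigma(s+t_\ell)-\mathcal A_\sigma(s)$ crossings. Choose $k$ with $(k-1)t_\ell/2\le s\le kt_\ell/2$. Since the counts are nondecreasing, Eq. (S11) shows that this number is at least $\mathcal N/4$.

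Given the entry times, any specified atom survives that many crossings with probability at most $e^{-\kappa\mathcal N/4}$. On average, at most $2(jt+C)$ atoms enter the beam. A union bound gives the second term of Eq. (9), so $P\le P_*$.

*Step 5: returned atoms.* In the original model, the number of atoms that have entered the reservoirs is at most $Q_L+Q_R$. Without an escape, this sum keeps its initial value, whose mean is at most $2C$.

With an escape, we bound it by the total atom number. That number cannot increase, and its initial root mean square is at most $2jt+\sqrt{2jt}+2C$. The Cauchy–Schwarz inequality gives

$$2jt\,\varepsilon\le2C+\sqrt P\left(2jt+\sqrt{2jt}+2C\right),$$

which implies Eq. (8). ∎

## S5. Discussion of the assumptions

### Superfluid reservoirs

A reservoir with bulk gap $\Delta_r$ can be represented by an additional Andreev window $|E|<\Delta_r$, pinned at the Fermi level and placed outside the contact. In a stationary state, no spin or energy passes through this window, and all other energies pass freely.

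Provided the flux entering the contacts stays bounded, the proof of Theorem 1 applies with that flux in place of $j$. The strong-loss limits become

$$\widetilde G_\sigma\to\frac1{e^{\Delta_r/T}+1},\qquad\widetilde G_T\to\frac3{\pi^2}\int_{\Delta_r/T}^\infty z^2[-F'(z)]\,dz.$$

The larger local gap of the contacts still drops out. The limits are close to $1/2$ when $\Delta_r\ll T$. The reservoirs of Ref. [5] start slightly below the superfluid transition and cross it at the strongest loss.

### Ballistic contacts

The contacts must be fed through the channel modes alone. Suppose that $n'$ further modes connect each BCS contact only to its reservoir. Their Andreev current adds to Eq. (S3) and replaces $\theta$ by $\theta n/(n+n')$ in Eqs. (2) and (4). The enhancement then weakens as $n'$ grows.

The paired regions in Ref. [5] extend into a two-dimensional part of the trap, so Eq. (1) is a substantial idealization of that experiment. The linear dispersion also excludes quantum Zeno reflection, which is expected when $\hbar\Gamma$ approaches $W$.

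### Relation to the measured coefficients

The bounds (6)–(9) establish limits at fixed bias and are not numerically tight at the parameters of Ref. [5].

That work extracts its thermal conductance from the entropy current $I_S$. At $\Delta\mu=0$ and to first order in $\Delta T$,

$$TI_S=I_E-\frac{J^E_L+J^E_R}{4T}\,\Delta T.$$

The second term comes from common heating or cooling of the two reservoirs. It is excluded from our definition and need not be small.

Finally, a ballistic absorber heats the reservoirs by removing atoms from deep in the Fermi sea, whereas little heating was observed. The model also does not reproduce the large observed particle current. A quantitative description of the unitary gas, including collisions that reverse an atom's direction, remains open.
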